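\documentclass[12pt,preprint,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\def\Tr{{\rm Tr}\,}
\def\II{{\rm I\!I}}

\begin{document}

\title{Writhe of center vortices and topological charge --
branched and rough world-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The topological charge density of a center vortex is determined in the
limit of vanishing thickness, for world-surfaces which need not be smooth
and profiles which need not be isotropic. For piecewise smooth $SU(N)$
vortices, the limit contains, besides a surface density and point charges,
a line density on creases and branching lines, which is obtained in closed
form. For general surfaces, it is given by a Gauss-type double integral
whenever that integral converges absolutely. The limit exists for all
surfaces whose tangent planes have modulus of continuity $\omega$ if and
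only if $\int_0^1 dr\,\omega(r)^2/r^2$ is finite. Thus it exists for
$C^{1,\alpha}$ surfaces with $\alpha>1/2$, whereas it diverges for a
certain $C^{1,1/2}$ sphere. The profile enters through one function on the
three-sphere, and the known writhe density holds for all smooth surfaces
exactly when this function is constant. The vertex charges of regular
triangulations are shown to converge to the continuum density.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
In the center vortex picture \cite{thooft,greensrev}, the long-range gluon
field consists of tubes of quantized chromomagnetic flux, which sweep out
two-dimensional world-surfaces in Euclidean space-time. Confinement is tied
to the linking of these surfaces with Wilson loops, and the $U_A(1)$ anomaly
to their self-intersections and their writhe \cite{cont,corn,preptop,hr}.

The associated topological charge density is known for two kinds of $SU(2)$
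surfaces. On a hypercubic lattice, two mutually orthogonal squares meeting
at a site contribute $\pm1/32$ \cite{preptop}. On a smooth surface, an
intersection point contributes $\pm1/2$, and the writhe is proportional to
the curvature of the normal bundle \cite{cont,polyakov}. Bruckmann and
Engelhardt \cite{be} showed how the latter density emerges from a vortex of
thickness $a$ as $a\rightarrow0$. They treated an explicit immersed sphere
with a Gaussian profile, noted that a Lorentzian gives the same answer, and
sketched the extension to other smooth surfaces. Later studies of the charge
of $SU(3)$ vortices, which can branch, employed lattice surfaces
\cite{su3,biddle}.

The smooth result is quadratic in the curvature. It has no evident meaning
on a crease or a branching line, nor on a surface which is wrinkled on all
scales. To see what can go wrong, consider a vortex line which winds itself,
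in the course of time, into a helix of small slope $b$ and wave number
$\lambda$. It acquires a writhe of about $\lambda b^2/4\pi$ per unit length.
If windings with $\lambda=2^k$ and $b=\lambda^{-\alpha}$ are superposed, the
tangent remains H\"older continuous, but these contributions have a finite
sum only for $\alpha>1/2$.

The present work determines when the thin limit exists and what it is. Five
results are obtained.
\begin{itemize}
\item[(I)] For piecewise smooth surfaces with branchings and monopoles, the
limit is an explicit measure. It contains a line density,
eq.~(\ref{lineiso}), which is absent for both smooth and lattice surfaces
and does not seem to have been given before.
\item[(II)] The limit depends on the profile, and the profiles which yield
the same limit are classified.
\item[(III)] A single formula, eq.~(\ref{gauss}), gives the limit without
reference to curvature, for every surface on which its integrals converge
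absolutely.
\item[(IV)] The exact condition on the continuity of the tangent planes
which guarantees a limit is found, eq.~(\ref{dini}).
\item[(V)] Regular triangulations reproduce the continuum density, as was
suggested without proof in \cite{be}.
\end{itemize}

Several ideas used here have antecedents. The charge of a vortex loop was
related to the change of its Gauss writhing integral in \cite{cont,hr}, and
applying Stokes' theorem to the solid angle of chords is the classical method
for self-linking \cite{white}. Vertex charges for lattice and polyhedral
surfaces were defined by Yusin and Banchoff \cite{yusin,banchoff}, and
intersection products by smoothing are considered in \cite{wang}. For curves,
the absolute Gauss integral was bounded by an energy in \cite{fhw}, and the
writhe of inscribed polygons was studied in \cite{cantarella}. The exponent
$1/2$ is also the threshold for distributional Jacobians in two dimensions,
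where oscillating counterexamples are known \cite{brezis}.

As in \cite{be}, all color matrices will be diagonal, so that the problem is
an Abelian one.

\section{Description of the vortex world-surfaces}
\label{surfdesc}
\noindent
A configuration $S$ is assembled from finitely many {\em patches}. Each is a
Lipschitz map $y(s_1,s_2)$ of a closed convex polygon into $\mathbb{R}^4$,
oriented by its parametrization. Each carries a constant, real, traceless,
diagonal matrix $H$, with $e^{2\pi iH}$ the center phase of the vortex. For
$SU(2)$, $H=\pm\sigma^3/2$. Reversing both the orientation and the sign of
$H$ leaves the configuration unchanged. The area element is denoted by $dA$,
and $e_1,e_2$ is an oriented orthonormal tangent frame. Integrals over $S$
are sums of integrals over the parameter polygons.

To a boundary arc with unit tangent $\tau$ and length element $dl$, assign
the sum $m$ of the matrices $H$ of the patches which it bounds, counted with
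orientation. The arcs with $m\neq0$ form the monopole lines $M$, and
\begin{equation}
\int_S H\,d\alpha=\int_M m\,\alpha
\label{stokes}
\end{equation}
for every $C^1$ one-form $\alpha$. Non-orientable surfaces are thus included,
with monopoles at the lines where the orientation flips. Branching lines may,
but need not, carry monopoles \cite{su3}. Two classes of surfaces will play
a special role.

$S$ is called {\em piecewise smooth} if the patches are $C^3$ embeddings, and
any two of them are disjoint, or meet in finitely many points, or meet exactly
in a common side. They are required not to touch tangentially: for some
$\kappa>0$,
\begin{equation}
|y-y'|\ge\kappa\;{\rm dist}(y,P\cap P')\ ,\qquad y\in P,\ y'\in P' ,
\label{separ}
\end{equation}
whenever the patches $P,P'$ meet. Any number of patches may share a side or a
point. Lattice surfaces, simplicial surfaces and smooth immersions with
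transverse double points are all of this type.

Next, let $\omega(r)$ be continuous, increasing and concave, with
$\omega(0)=0$. $S$ is {\em of class $C^{1,\omega}$} if it is a compact immersed
surface without boundary, each sheet of which is locally the graph of a
function $w$ with $|Dw(s)-Dw(s')|\le C\omega(|s-s'|)$. Its self-intersections
are to be finitely many transverse double points, which the monopole lines
avoid. The choice $\omega=r^\alpha$ gives the H\"older class $C^{1,\alpha}$.
Here and below, $C$ denotes constants independent of the thickness $a$.

\section{Field strength and topological charge}
\noindent
The field strength of the thick vortex is defined as in \cite{be},
\begin{equation}
F_{\mu\nu}(x)=2\pi\,\epsilon_{\mu\nu\kappa\lambda}\int_S dA\,H\,
e_{1\kappa}e_{2\lambda}\,\frac{1}{a^4}\,f\!\left(\frac{x-y}{a}\right) .
\label{fsdef}
\end{equation}
In the presence of monopoles, this is the Abelian projected field strength
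used in \cite{preptop,hr}. The {\em profile} $f$ may be any real $C^1$
function with
\begin{equation}
\int d^4u\,f(u)=1\ ,\qquad |f(u)|\le C(1+|u|)^{-4-\delta}
\label{decay}
\end{equation}
for some $\delta>0$. Neither positivity nor symmetry is assumed.

The topological charge density is
$q_a=\epsilon_{\mu\nu\kappa\lambda}\Tr F_{\mu\nu}F_{\kappa\lambda}/32\pi^2$.
It will be tested against functions $\phi$ which are bounded together with
their first and second derivatives,
$q_a[\phi]=\int d^4x\,q_a\phi$. The {\em thin limit} is
$q_0[\phi]=\lim_{a\rightarrow0}q_a[\phi]$, and $\phi=1$ gives the global charge.
Inserting (\ref{fsdef}) and substituting $x=y+au$, one finds
\begin{align}
q_a[\phi]&=\frac{1}{2a^4}\int_S dA\int_S dA'\ \Tr(HH')\,
\det(e_1,e_2,e_1',e_2')\,\Phi_a(y,y')\ , \label{qphi}\\
\Phi_a(y,y')&=\int d^4u\,f(u)f(u+z/a)\,\phi(y+au)\ ,\qquad z\equiv y-y' .
\label{bigphi}
\end{align}
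Primes refer to the point $y'$, and $\Phi_a$ is symmetric in $y,y'$. The
profile will enter the results through its autocorrelation and the
{\em angular weight} of the latter,
\begin{equation}
\rho(\zeta)=\int d^4u\,f(u)f(u+\zeta)\ ,\qquad
g(v)=\int_0^\infty dr\,r^3\rho(rv)\ ,\quad v\in S^3 .
\label{gdef}
\end{equation}
Since either $|u|$ or $|u+\zeta|$ is at least $|\zeta|/2$, (\ref{decay}) implies
\begin{equation}
\int d^4u\,|u|^\eta\,|f(u)f(u+\zeta)|\le C(1+|\zeta|)^{-4-\delta+\eta}\ ,
\qquad 0\le\eta<\delta .
\label{convol}
\end{equation}
Thus $g$ is continuous. It is even and has unit integral over $S^3$, so that
$g=1/2\pi^2$ for an isotropic profile. Furthermore,
\begin{equation}
|\Phi_a|\le C(1+|z|/a)^{-4-\delta}\ ,\qquad
\Phi_a\rightarrow\phi(p)\rho(\zeta)\ \ \mbox{if}\ \
a\rightarrow0,\ y\rightarrow p,\ z/a\rightarrow\zeta .
\label{philim}
\end{equation}
In particular, pairs of points whose distance is bounded from below
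contribute only $O(a^\delta)$ to (\ref{qphi}).

\subsection{Piecewise smooth surface}
\label{piecesec}
\noindent
The integral (\ref{qphi}) is a sum over pairs of patches. If two patches
intersect in a set of dimension $d$, the pairs of points within a distance
$a$ have measure of order $a^{4-d}$, and the determinant will be seen to be
of order $a^d$. Each of the cases $d=0,1,2$ therefore leaves a finite
contribution.

\subsubsection{Points}
\noindent
Let $p$ be an isolated common point of $P$ and $P'$, and let $V,V'$ be their
tangent cones at $p$. Each cone is a sector, a half-plane or a plane. Rescale
both sets of parameters by $a$ around $p$, calling the new variables
$\xi,\xi'$. By (\ref{separ}), $|z|/a$ is at least a constant times
$|\xi|+|\xi'|$. The bound in (\ref{philim}) is then integrable over these
four variables, and dominated convergence gives
\[
\frac12\,\phi(p)\,\Tr(HH')\det(e_1,e_2,e_1',e_2')
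\int_V d^2\xi\int_{V'}d^2\xi'\,\rho(\xi-\xi')\ .
\]
The modulus of the determinant is the Jacobian of
$(\xi,\xi')\mapsto\xi-\xi'$. Adding the equal contribution of the pair
$(P',P)$, one obtains the point charge
\begin{equation}
Q_{PP'}(p)=\Tr(HH')\ {\rm sgn}\det(e_1,e_2,e_1',e_2')
\int_{S^3\cap(V-V')}g\ ,
\label{point}
\end{equation}
which vanishes if the determinant does. At a transverse double point,
$V-V'=\mathbb{R}^4$, and the $SU(2)$ charge is $\pm1/2$ for every profile.
For two orthogonal lattice squares, $V-V'$ is one of the 16 orthants. This
gives the rule $\pm1/32$ of \cite{preptop} if $f$ is invariant under the
reflections of the individual coordinates.

\subsubsection{Lines}
\noindent
Let $P$ and $P'$ share a side $\gamma(l)$, parametrized by arc length, with
$\tau=\dot\gamma$. Let $n(l),n'(l)$ be the unit vectors which are orthogonal
to $\tau$ and point into the two patches. They differ because of
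(\ref{separ}). Refer $H$ and $H'$ to the orientations $(\tau,n)$ and
$(\tau,n')$. Near $\gamma$, there are coordinates in which
\[
y=\gamma(l)+ar\,n(l)+O(a^2)\ ,\qquad
y'=\gamma(l+ah)+ar'\,n'(l+ah)+O(a^2)\ ,\qquad r,r'\ge0 .
\]
Then $z/a\rightarrow\zeta\equiv rn-r'n'-h\tau$. Let a dot denote $d/dl$ at
fixed $h,r,r'$. The two tangent vectors along the side differ by
$\partial_ly'-\partial_ly=-a\dot\zeta+o(a)$, so that the determinant of the
four coordinate tangent vectors is $a\det(\tau,n,n',\dot\zeta)+o(a)$.
Appendix \ref{appline} justifies taking the limit under the integral and
shows that the ends of $\gamma$ contribute nothing further. The two orderings
of the pair together give the charge per unit length
\begin{equation}
\Lambda_{PP'}=\Tr(HH')\int_{-\infty}^{\infty}dh\int_0^\infty dr
\int_0^\infty dr'\,\rho(\zeta)\,\det(\tau,n,n',\dot\zeta)\ .
\label{line}
\end{equation}
This vanishes if $n'=-n$. Otherwise, the determinant is a linear function of
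$\zeta$ on a three-dimensional cone, and the radial integration turns $\rho$
into $g$. For constant $g$, the remaining integrals are elementary,
cf.~Appendix \ref{appline}, and yield
\begin{equation}
\Lambda_{PP'}=\frac{\Tr(HH')}{4\pi}\
\frac{\det(\tau,n,n',\dot n-\dot n')}{1-n\cdot n'}\ .
\label{lineiso}
\end{equation}
This density is absent where patches join smoothly, and also between flat
patches, where $\dot n=\dot n'=0$. It is generically present on curved
creases and branching lines.

As an example, consider an $SU(3)$ branching point at rest, with three
outgoing fluxes given by the permutations of ${\rm diag}(-2,1,1)/3$. There is
no monopole, and $\Tr(H_iH_j)=-1/3$ for $i\neq j$. Let the three directions
rotate rigidly, $\dot n_i=\varpi\times n_i$. Since
$(n\times n')\cdot(\varpi\times(n-n'))=-(1-n\cdot n')\,\varpi\cdot(n+n')$,
the branching point generates the charge $\varpi\cdot(n_1+n_2+n_3)/6\pi$ per
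unit time.

\subsubsection{Faces}
\noindent
For $P=P'$, put $s'=s+ah$ and $v=Dy(s)h$. Subtracting the first two columns
of the determinant from the last two gives
\[
\det(\partial_1y,\partial_2y,\partial_1y',\partial_2y')
=a^2\det\big(\partial_1y,\partial_2y,\II(v,\partial_1y),
\II(v,\partial_2y)\big)+o(a^2)\ ,
\]
where $\II$ is the second fundamental form. The left hand side is bounded by
$Ca^2|h|^2$, and $|z|/a\ge|h|/C$. Because $|h|^2(1+|h|)^{-4-\delta}$ is
integrable over the plane, dominated convergence applies once more. After
the radial integration over $v$, the charge per unit area is
\begin{equation}
W_P=\frac12\Tr H^2\int_0^{2\pi}d\theta\ g(v)\,
\det\big(e_1,e_2,\II(v,e_1),\II(v,e_2)\big)\ ,\qquad
v=e_1\cos\theta+e_2\sin\theta .
\label{face}
\end{equation}
Collecting the three cases proves the first result.

\medskip\noindent
{\bf (I)} {\em For every piecewise smooth $S$ and every profile, the thin
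limit exists and equals}
\begin{equation}
q_0[\phi]=\sum_P\int_P dA\,W_P\,\phi
+\sum_{\{P,P'\}}\int_{P\cap P'}dl\,\Lambda_{PP'}\,\phi
+\sum_{\{P,P'\}}\ \sum_{p\in P\cap P'}Q_{PP'}(p)\,\phi(p)\ .
\label{strat}
\end{equation}
{\em The second sum runs over the pairs which share a side, and the third
over the pairs which meet in isolated points.}
\medskip

For constant $g$, eq.~(\ref{face}) reduces to the known density
\cite{cont,be},
\begin{equation}
W=\frac{\Tr H^2}{4\pi}\,K^\perp\ ,\qquad
K^\perp=\sum_{k=1}^2\det\big(e_1,e_2,\II(e_k,e_1),\II(e_k,e_2)\big)\ .
\label{normal}
\end{equation}
Here, $K^\perp dA=-d(n_2\cdot dn_1)$ is the curvature of the normal bundle,
for any positive orthonormal frame $e_1,e_2,n_1,n_2$. The sphere of \cite{be}
has $K^\perp dA=-2\sin2s_2\,d^2s$, and (\ref{normal}) returns the density
$-\sin2s_2/4\pi$ found there.

According to (\ref{strat}), monopole lines on a smooth sheet carry no charge
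of their own. This supplies a smooth surface with writhe $1/2$ and no
intersection point, of the kind asked for at the end of \cite{be}. Take the
embedded projective plane
\[
y=(Ae^{2i\varphi},Be^{i\varphi})\in\mathbb{C}^2\ ,\qquad
A=\tfrac12\sin^2\theta\ ,\quad B=\sin\theta\cos\theta\ ,\quad
0\le\theta\le\pi/2\ ,
\]
with $H=\sigma^3/2$ and a monopole loop at $\theta=\pi/2$. With
$n_1\propto(-\partial_\theta B\,e^{2i\varphi},\partial_\theta A\,e^{i\varphi})$
and $n_2\propto i(-Be^{2i\varphi},2Ae^{i\varphi})$, one finds
\[
n_2\cdot dn_1=U(\theta)\,d\varphi\ ,\qquad
U=\frac{\cos\theta\,(2-3\sin^2\theta)}{\sqrt{1-3\sin^2\theta\cos^2\theta}}\ .
\]
The charge is $[U(0)-U(\pi/2)]/4=1/2$, a quarter of the classical normal Euler
number of this surface \cite{whitney}.

\subsubsection{Dependence on the profile}
\noindent
Let $E$ be any plane through the origin, and identify both $E$ and $E^\perp$
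with $\mathbb{C}$, compatibly with the orientation. Choose a smooth embedded
sphere which coincides near the origin with the graph of $w=\xi^2/2$,
$\xi\in E$. At the origin, $\II(v,e)$ is the complex product $ve$, and the
determinant in (\ref{face}) equals one. The continuous density $W$ at that
point thus measures the integral of $g$ over the great circle $E\cap S^3$.
By Funk's theorem \cite{funk}, a continuous even function on a two-sphere is
determined by its integrals over great circles. Applying this to each great
two-sphere in $S^3$, and recalling that (\ref{strat}) depends on $f$ only
through $g$, one arrives at the following.

\medskip\noindent
{\bf (II)} {\em Two profiles give the same thin limit on all smooth embedded
spheres if and only if they have the same angular weight $g$. In particular,
(\ref{normal}) holds for all smooth surfaces if and only if $g$ is constant.}
\medskip

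For instance, the Gaussian $f\propto\exp[-u_1^2-u_2^2-b^2(u_3^2+u_4^2)]$ has
$g=b^2/2\pi^2$ on the unit circle of the 1-2-plane. At any point with this
tangent plane, the writhe density is $b^2$ times the value (\ref{normal}).
The agreement between the Gaussian and the Lorentzian observed in \cite{be} is
a consequence of their isotropy.

\subsection{General continuum surface}
\label{contsec}
\noindent
On a rough surface, $\II$ does not exist, and (\ref{qphi}) cannot be expanded
as above. Its absolute value may even diverge as $a\rightarrow0$. It is then
better to integrate by parts while the vortex is still thick.

\subsubsection{Thick vortex}
\noindent
Let $\hat z=z/|z|$, and let $\Omega=\det(z,\cdot,\cdot,\cdot)/|z|^4$ be the
solid angle three-form. For fixed $u$, define
\begin{equation}
B_a(u,z)=\int_0^{|z|/a}dr\,r^3f(u+r\hat z)
=\frac{|z|^4}{a^4}\int_0^1d\xi\,\xi^3f(u+\xi z/a)\ .
\label{bdef}
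\end{equation}
The second expression shows that $B_a\Omega$ is a $C^1$ form on all of
$\mathbb{R}^4$. The first shows that $d(B_a\Omega)=a^{-4}f(u+z/a)\,d^4z$.
Now $\det(e_1,e_2,e_1',e_2')\,dA\,dA'$ is the pull-back of $d^4z$ to
$S\times S$. With $\psi=\phi(y+au)$, the integrand of (\ref{qphi}) at fixed
$u$ is therefore a multiple of
\[
\psi\,d(B_a\Omega)=d(\psi B_a\Omega)-B_a\,d\psi\wedge\Omega\ .
\]
By (\ref{stokes}), applied in each variable, the first term integrates to a
contribution from $M\times S$ and one from $S\times M$. Using $dz=dy-dy'$,
one has $-d\psi\wedge\Omega=\nabla\psi\cdot K\,dA\,dA'$ on $S\times S$ and
$\Omega=L\,dl\,dA'$ on $M\times S$, where
\begin{equation}
K=\frac{\det(z,e_1,e_1',e_2')\,e_2-\det(z,e_2,e_1',e_2')\,e_1}{|z|^4}\ ,\qquad
L=\frac{\det(z,\tau,e_1',e_2')}{|z|^4}\ .
\label{kernels}
\end{equation}
Both kernels are set to zero at $z=0$. On $S\times M$, one obtains $L$ with
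the two points interchanged. Renaming them gives the exact identity
\begin{align}
q_a[\phi]=\frac12\int d^4u\,f(u)\bigg\{&\int_SdA\int_SdA'\,\Tr(HH')\,
B_a(u,z)\,\nabla\phi(y+au)\cdot K \label{thick}\\
+&\int_Mdl\int_SdA'\,\Tr(mH')
\big[B_a(u,z)\phi(y+au)+B_a(u,-z)\phi(y'+au)\big]L\bigg\}\ . \nonumber
\end{align}
It is valid for every $S$ and every $a$. For $\phi=1$, it reproduces the fact
\cite{cont} that the global charge vanishes in the absence of monopoles.

\subsubsection{Thin vortex}
\noindent
The kernels (\ref{kernels}) do not involve $a$, and the limit can be taken
directly. Fix $0<\eta<\delta$ with $\eta\le1$. Omitting the shift $au$ changes
$\phi$ and $\nabla\phi$ by at most $C\|\phi\|_{C^2}(a|u|)^\eta$. By
(\ref{convol}), $\int d^4u\,|u|^\eta|f(u)B_a(u,z)|$ is bounded uniformly in $a$
and $z$. Once the shift is omitted, the integral over $u$ is
\[
\int d^4u\,f(u)B_a(u,z)=\int_0^{|z|/a}dr\,r^3\rho(r\hat z)
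=g(\hat z)+O\big(\min\{1,(a/|z|)^\delta\}\big)\ .
\]
Let ${\cal N}$ denote the measure which equals $|K|\,dA\,dA'$ on $S\times S$
and $|L|\,dl\,dA'$ on $M\times S$. Dominated convergence now gives the general
formula.

\medskip\noindent
{\bf (III)} {\em If ${\cal N}$ is finite, the thin limit exists for every
profile and equals}
\begin{align}
q_0[\phi]=\ &\frac12\int_SdA\int_SdA'\,\Tr(HH')\,g(\hat z)\,
\nabla\phi(y)\cdot K \nonumber\\
+\ &\frac12\int_Mdl\int_SdA'\,\Tr(mH')\,g(\hat z)\,
[\phi(y)+\phi(y')]\,L\ .
\label{gauss}
\end{align}
{\em With $C$ depending only on $f$, $\eta$ and the color matrices,}
\begin{equation}
\big|q_a[\phi]-q_0[\phi]\big|\le C\,\|\phi\|_{C^2}\int d{\cal N}\,
\big[a^\eta+\min\{1,(a/|z|)^\delta\}\big]\ .
\label{error}
\end{equation}
\medskip

Without monopoles, $q_0$ is thus the divergence of an integrable current
flowing along the surface. Intersection points and writhe are both sources of
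this one current. Appendix \ref{appkern} shows that ${\cal N}$ is finite in
each of the following cases.
\begin{itemize}
\item[(a)] $S$ is of class $C^{1,\omega}$, and
\begin{equation}
\int_0^1\frac{\omega(r)^2}{r^2}\,dr<\infty\ .
\label{dini}
\end{equation}
For $\omega=r^\alpha$ with $1/2<\alpha\le1$, and $\delta>1$, the error
(\ref{error}) is $O(a^{2\alpha-1})$.
\item[(b)] $S$ is an embedded closed surface without monopoles, covered by
bi-Lipschitz charts of Sobolev class $H^{3/2}$. This includes bi-Lipschitz
charts with square integrable second derivatives.
\item[(c)] The patches are real-analytic on neighborhoods of their polygons.
Cusps, branch points and tangencies of any order are allowed. In this case,
$q_0$ is a finite measure.
\end{itemize}

\subsubsection{Threshold of roughness}
\noindent
Condition (\ref{dini}) cannot be weakened. Suppose that it fails, and take the
Gaussian profile of \cite{be}. In Appendix \ref{apphelix}, helices of
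increasing wave numbers $\lambda_k$ and slopes $\omega(1/\lambda_k)$ are
superposed on a vortex loop, which then remains at rest for a while. The
loop is part of the time evolution of an embedded sphere of class
$C^{1,\omega}$. For a test function which rises from zero to one during the
period of rest, it is shown there that
\begin{equation}
q_a[\phi]\le-\frac1C\int_a^1\frac{\omega(r)^2}{r^2}\,dr
\qquad\mbox{for}\quad a=1/\lambda_n,\ \ n\ \mbox{large}.
\label{diverge}
\end{equation}
Multiplying $\phi$ by a cutoff which equals one near $S$ changes $q_a[\phi]$
by a vanishing amount. The divergence thus also occurs for a test function of
compact support. Together with case (a), this proves the following.

\medskip\noindent
{\bf (IV)} {\em The thin limit exists for all surfaces of class $C^{1,\omega}$
if and only if (\ref{dini}) holds. If (\ref{dini}) fails, there is an embedded,
oriented $SU(2)$ vortex sphere of this class for which $q_a$, with the Gaussian
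profile, is unbounded as a distribution.}
\medskip

For $\omega=r^{1/2}$, the divergence is at least logarithmic in $a$. The global
charge of this sphere is zero at every thickness; it is the charge on either
side of a time slice which has no limit.

\subsubsection{Triangulated surface}
\noindent
Let $S$ be an embedded oriented surface of class $C^{1,\omega}$, carrying a
single matrix $H$, and let (\ref{dini}) hold. A family of simplicial surfaces
$S_\ell$, $\ell\rightarrow0$, will be called a {\em regular triangulation} of
$S$ under two conditions. First, the vertices lie on $S$, and the flat
triangles have diameter at most $\ell$ and area at least $\ell^2/C$. Second,
$S_\ell$ is the image of $S$ under a map $\pi_\ell$ which changes Euclidean
distances by at most a factor $C$ either way, and which tends uniformly to the
identity. The constant $C$ is independent of $\ell$, and $S_\ell$ is oriented
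by $\pi_\ell$.

By (I), the thin limit for $S_\ell$ consists only of vertex charges $Q_\ell(p)$,
each a sum of terms (\ref{point}). Appendix \ref{apptri} shows that the measure
${\cal N}_\ell$ of $S_\ell$ is bounded uniformly in $\ell$, and that for small $r$,
\begin{equation}
{\cal N}_\ell(\{|z|<r\})\le C\int_0^r\frac{\omega(\xi)^2}{\xi^2}\,d\xi
+C\,\frac{\omega(\ell)^2}{\ell}\ .
\label{uniform}
\end{equation}
The last term tends to zero, since it is bounded by a constant times the
integral (\ref{dini}) taken over $[\ell/2,\ell]$. The error (\ref{error}) for
$S_\ell$ therefore vanishes if first $\ell\rightarrow0$ and then $a\rightarrow0$.

At fixed $a$, on the other hand, $q_a[\phi]$ for $S_\ell$ tends to its value
for $S$. Indeed, the Jacobians of a uniformly Lipschitz, uniformly convergent
sequence of maps converge weakly. Hence the field strength (\ref{fsdef})
converges pointwise, and it is bounded by a multiple of $(1+|x|)^{-4-\delta}$.
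The triangle inequality yields the last result.

\medskip\noindent
{\bf (V)} {\em For every regular triangulation and every profile,
$\sum_pQ_\ell(p)\phi(p)$ tends to the continuum value $q_0[\phi]$. For smooth $S$
and constant $g$, the vertex charges thus converge in the sense of
distributions to the density (\ref{normal}).}

\section{Concluding remarks}
\noindent
The topological charge of a thin center vortex has been shown to reside on
sets of dimension zero, one and two, if the world-surface is piecewise smooth.
The one-dimensional part is invisible in both the lattice and the smooth
descriptions. It is needed whenever curved $SU(N)$ vortices branch. Beyond the
piecewise smooth case, curvature loses its meaning before the charge density
does. The latter is guaranteed to exist down to the threshold (\ref{dini}),
and no further.

Two points are relevant for model calculations. For one, the local density is
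not a property of the surface alone. A thickening which is anisotropic, for
instance between space and time, changes it by a finite amount even at
vanishing thickness. Secondly, eq.~(\ref{point}) assigns to any triangulated
vortex explicit vertex charges, which have the correct continuum limit under
the conditions of (V). This may be useful for the triangulated random surface
models contemplated in \cite{su3}.

The treatment has been confined to commuting color matrices and to a profile
which is the same everywhere on the surface. Also, while (\ref{dini}) is
necessary and sufficient for the class $C^{1,\omega}$ as a whole, finiteness
of ${\cal N}$ is not claimed to be necessary for an individual surface.

\begin{appendix}
\section{Charge on a common side}
\label{appline}
\noindent
Let $p$ be a point of $\gamma$ closest to $y$. By (\ref{separ}), both $y$ and
$y'$ are within $C|z|$ of $p$. Their tangent planes then differ by $O(|z|)$
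from those of $P$ and $P'$ at $p$. The latter share the vector $\tau$, so that
\begin{equation}
|\det(e_1,e_2,e_1',e_2')|\le C|z|\ .
\label{detline}
\end{equation}
Consider the pairs with $|z|\le R$ for which $y$ is within $\varepsilon$ of an
end of $\gamma$. Their measure is at most $C\varepsilon R^3$. By (\ref{philim})
and (\ref{detline}), the neighborhoods of the ends contribute at most
$C\varepsilon$ to (\ref{qphi}), uniformly in $a$.

Away from the ends, write the patch as $Y(\xi)$, with $\gamma(l)=Y(\xi(l))$ and
$n=DY\,X(l)$. Then $(l,r)\mapsto Y(\xi(l)+rX(l))$ defines $C^2$ coordinates of
the form used in the main text, and likewise for $P'$. In the rescaled
variables, $|z|/a$ is comparable to $R=|h|+r+r'$, by (\ref{separ}) and since
$\gamma$ is embedded. The integrand is thus dominated by $CR(1+R)^{-4-\delta}$,
which is integrable in three dimensions. Letting $a\rightarrow0$ and then
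$\varepsilon\rightarrow0$ proves (\ref{line}).

For constant $g$, one may take $\rho$ to be isotropic, since (\ref{line})
depends only on $g$. The term $-h\dot\tau$ in $\dot\zeta$ then drops out, being
odd in $h$. Let $n\cdot n'=\cos\vartheta$ with $0<\vartheta<\pi$. The vector
$rn-r'n'$ covers a sector of opening $\pi-\vartheta$, with Jacobian
$\sin\vartheta$. In polar coordinates $R,\varphi$ on this sector,
$r'=R\sin\varphi/\sin\vartheta$. Therefore,
\[
\int dh\,dr\,dr'\,r'\rho
=\frac{1}{\sin^2\vartheta}\int_0^{\pi-\vartheta}\!d\varphi\,\sin\varphi
\int dh\,dR\,R^2\rho
=\frac{1+\cos\vartheta}{\sin^2\vartheta}\cdot\frac{1}{2\pi^2}\cdot\frac{\pi}{2}
=\frac{1}{4\pi(1-\cos\vartheta)}\ .
\]
The integral of $r\rho$ has the same value. This gives (\ref{lineiso}).

\section{Bounds on the kernels}
\label{appkern}
\noindent
Let $\perp$ denote the projection onto the normal plane at $y'$. Only the normal
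parts of the first two columns enter the determinants in (\ref{kernels}). Hence
\begin{equation}
|K|\le\frac{|z^\perp|\,(|e_1^\perp|+|e_2^\perp|)}{|z|^4}\ ,\qquad
|L|\le\frac{|z^\perp|\,|\tau^\perp|}{|z|^4}\ .
\label{kbound}
\end{equation}

(a) For nearby points on one sheet, $|z^\perp|\le C|z|\omega(|z|)$, and
$|e^\perp|\le C\omega(|z|)$ for every unit tangent vector $e$ at $y$. Both
kernels are then bounded by $C\omega(|z|)^2/|z|^3$, and integration over $y'$
gives (\ref{dini}). For points on the two sheets through a double point,
$|K|\le2/|z|^3$, where $|z|$ is comparable to the distance from the origin in
the four parameters. The pairs with $|z|<r$ thus contribute $O(r)$. All other
pairs have $|z|$ bounded from below. Inserting these bounds into (\ref{error}),
with $\eta=1$, gives the stated rate.

(b) The assumption is that $S$ is covered by finitely many bi-Lipschitz maps
$y$ of discs onto open subsets of $S$, with
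\[
{\cal E}=\int d^2s\,d^2s'\,\frac{|Dy(s)-Dy(s')|^2}{|s-s'|^3}<\infty\ .
\]
In such a chart, for almost all $s,s'$, one has $|e^\perp|\le C|Dy(s)-Dy(s')|$ and
\[
|z^\perp|\le|s-s'|\int_0^1d\xi\,\big|Dy(s'+\xi(s-s'))-Dy(s')\big|\ .
\]
For fixed $\xi$, a change of variables shows that the last integrand has squared
$L^2$ norm at most $\xi{\cal E}$ with respect to $d^2s\,d^2s'/|s-s'|^3$. By
(\ref{kbound}) and the Cauchy-Schwarz inequality, the chart contributes at most
$C{\cal E}$ to ${\cal N}$. Pairs not contained in a common chart have $|z|$
bounded from below.

(c) Up to sign, $K_\mu\,dA\,dA'$ is the pull-back of the volume form of
$\mathbb{R}\times S^3$ under $(s,s')\mapsto(y_\mu,\hat z)$. By the area formula,
$\int|K_\mu|\,dA\,dA'$ is the integral of the number of regular preimages over
a bounded subset of $\mathbb{R}\times S^3$. The graph of this map is globally
subanalytic, and the fibers of such a map have a uniformly bounded number of
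connected components \cite{vddm}. Regular preimages are isolated, so that their
number is bounded. The same argument for $(l,s')\mapsto\hat z$ bounds the
integral of $|L|$. For $(s,s')\mapsto z$, together with (\ref{convol}), it bounds
$\int d^4x\,|q_a|$ uniformly in $a$. Hence $q_0$ is a finite measure.

\section{A vortex sphere with divergent charge density}
\label{apphelix}
\noindent
Assume that (\ref{dini}) fails, and let $H=\sigma^3/2$ and $f(u)=e^{-u^2}/\pi^2$,
so that $\rho(\zeta)=e^{-\zeta^2/2}/4\pi^2$.

\subsection*{Choice of wave numbers}
\noindent
Put $\omega_j=\omega(2^{-j})$. By concavity, $\omega_j\le2\omega_{j+1}$. The
sequence $2^j\omega_j$ is therefore non-decreasing, and it is unbounded because
(\ref{dini}) fails. Following a device of Oskolkov \cite{oskolkov}, set $j_0=0$,
$\lambda_k=2^{j_k}$ and $b_k=\omega_{j_k}$, where $j_{k+1}$ is the least $j>j_k$
with both $\omega_j\le b_k/2$ and $2^j\omega_j\ge2\lambda_kb_k$.

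One of these two conditions fails at $j_{k+1}-1$. If it is the first, then
$\omega_j\le4b_{k+1}$ for all $j_k\le j<j_{k+1}$. If it is the second, then
$2^j\omega_j\le2\lambda_kb_k$ for all these $j$. The sum of $2^j\omega_j^2$ over
this range is accordingly at most $16\lambda_{k+1}b_{k+1}^2$ or $8\lambda_kb_k^2$.
Thus, for $a=1/\lambda_n$,
\begin{equation}
I(a)\equiv\frac{\omega(a)^2}{a}+\int_a^1\frac{\omega(r)^2}{r^2}\,dr
\le25\sum_{k\le n}\lambda_kb_k^2\ .
\label{blocks}
\end{equation}
Define the $2\pi$-periodic function
\[
Z(s)=\sum_{k\ge0}\frac{b_k}{i\lambda_k}\,e^{i\lambda_ks}\ .
\]
From one term to the next, $b_k$ at least halves and $\lambda_kb_k$ at least
doubles. Splitting the sum at $\lambda_k|h|=1$ therefore gives
\begin{equation}
|\dot Z(s+h)-\dot Z(s)|\le\sum_{\lambda_k|h|\le1}\lambda_kb_k|h|
+2\sum_{\lambda_k|h|>1}b_k\le6\,\omega(|h|)\ .
\label{zmod}
\end{equation}

\subsection*{Construction of the surface}
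\noindent
Let $t=x_1$ be time. Take a smooth convex closed curve $\gamma_0$ in the
2-3-plane which contains the segment $x_3=0$, $|x_2|\le10$. Take a smooth
embedded sphere in the hyperplane $x_4=0$ whose part with $|t|\le2$ is
$[-2,2]\times\gamma_0$. Choose a smooth real $\chi$, supported in $(-2\pi,2\pi)$,
with $\sum_{p\in\mathbb{Z}}\chi(s+2\pi p)^2=1$. Choose also a smooth $\chi_0$,
supported in $(-2,2)$ and equal to one on $[-1,1]$. On the flat part of the
sphere, with $s=x_2$, introduce the displacement
\[
x_3+ix_4=\chi_0(t)\,w(s)\ ,\qquad w=\varepsilon\chi Z\ .
\]
For small $\varepsilon$, the resulting sphere $S$ is embedded. It is of class
$C^{1,\omega}$ by (\ref{zmod}), since $r\le C\omega(r)$ for $r\le1$. For $|t|\le1$,
it describes a loop $\gamma$ at rest, and it is oriented there by
$(\partial_t,\dot\gamma)$.

\subsection*{Reduction to three dimensions}
\noindent
Let $\phi=\phi(t)$ rise smoothly from 0 to 1 within $|t|<1/2$, and use
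(\ref{thick}). The pairs with $|z_1|>1/4$ contribute $O(1)$, by (\ref{convol})
and $|K|\le2/|z|^3$. The region $|u|>1/4a$ contributes an exponentially small
amount, since $|B_a|\le C|z|^4/a^4$. In the remaining region, both points have
$|t|<1$. Denoting the spatial part of $z$ by $\vec z$, one has there
\[
\nabla\phi(y+au)\cdot K\,dA\,dA'=-\dot\phi(t+au_1)\,
\frac{\det(\vec z,\dot\gamma,\dot\gamma')}{|z|^4}\,dt\,dt'\,ds\,ds' .
\]
The integral of $\dot\phi$ over $t$ at fixed $z_1$ equals one. The full ranges
of $u$ and $z_1$ can then be restored at a cost $O(1)$. With $R=|\vec z|$,
(\ref{bdef}) gives
\[
\int dz_1\int d^4u\,\frac{f(u)B_a(u,z)}{|z|^4}=\frac{k(R)}{4\pi}\ ,\qquad
k(R)=\frac{G(R/a)}{R^3}\ ,\quad
G(r)=\sqrt{\frac2\pi}\int_0^rd\xi\,\xi^2e^{-\xi^2/2}\ .
\]
Consequently,
\begin{equation}
q_a[\phi]=-\frac14{\rm Wr}_a+O(1)\ ,\qquad
{\rm Wr}_a=\frac{1}{4\pi}\oint ds\oint ds'\,k(R)\,
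\det(\vec z,\dot\gamma,\dot\gamma')\ .
\label{wra}
\end{equation}

\subsection*{Lower bound on the writhe}
\noindent
If neither point is displaced, the determinant in (\ref{wra}) vanishes. Pairs at
a distance bounded from below contribute $O(1)$. It thus suffices to take both
points on the graph $(s,w(s))$, with $s'=s+h$, $|h|\le1$ and $|s|\le2\pi+1$. Let
$p=[w(s+h)-w(s)]/h$, which is the mean of $\dot w$ between the two points. Then
$R=|h|\sqrt{1+|p|^2}$, and the determinant equals
\[
D_w(s,h)=-h\ {\rm Im}\Big[\,\overline{(\dot w(s)-p)}\,\big(\dot w(s+h)-p\big)\Big]\ .
\]
By (\ref{zmod}),
\[
|D_w|\le C\varepsilon^2|h|\,\omega(|h|)^2\ ,\qquad
D_w=\varepsilon^2\chi(s)^2D_Z+O\big(\varepsilon^2h^2\omega(|h|)\big)\ .
\]
Moreover, $|p|\le C\varepsilon$, and both $k(R)$ and $R|k'(R)|$ are at most
$C\max(a,R)^{-3}$. Replacing $k(R)$ by $k(|h|)$ therefore changes ${\rm Wr}_a$ by
at most $C\varepsilon^4I(a)$, with $C$ independent of $\varepsilon$. Replacing next
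$D_w$ by $\varepsilon^2\chi^2D_Z$ changes it by at most
$C+C\int_a^1dh\,\omega(h)/h\le C+C\sqrt{I(a)}$.

Let $j(\beta)=\sin\beta/\beta$ and $\beta_k=\lambda_kh/2$. For the $k$-th mode of
$Z$, the imaginary part in $D_Z$ is
$b_k^2\,{\rm Im}\,(e^{i\beta_k}-j(\beta_k))^2=b_k^2\beta_k^2\,(j^2)'(\beta_k)$.
By the choice of $\chi$ and the orthogonality of the modes,
\[
\int ds\,\chi^2D_Z=\int_0^{2\pi}ds\,D_Z
=-2\pi h\sum_kb_k^2\,\beta_k^2\,(j^2)'(\beta_k)\ .
\]
Since $|\beta^2(j^2)'|\le4$, the range of $h$ can be extended to the real axis
at a cost $O(1)$, and the sum can be integrated term by term. A partial
integration in $h$ gives
\begin{align}
{\rm Wr}_a&\ge\frac{\varepsilon^2}{2}\sum_k\lambda_kb_k^2\,\Psi(a\lambda_k)
-C\varepsilon^4I(a)-O\big(1+\sqrt{I(a)}\,\big)\ ,\nonumber\\
\Psi(x)&=\int_0^\infty dr\,G'(r)\,j(xr/2)^2\ .\nonumber
\end{align}
All terms of the sum are non-negative, and $\Psi(x)\ge\Psi_0\equiv G(1)j(1/2)^2$
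for $x\le1$. For $a=1/\lambda_n$, eq.~(\ref{blocks}) therefore yields
\[
{\rm Wr}_a\ge\Big(\frac{\Psi_0}{50}\,\varepsilon^2-C\varepsilon^4\Big)I(a)
-O\big(1+\sqrt{I(a)}\,\big)\ .
\]
Fix $\varepsilon$ so small that the bracket is positive. Since
$I(a)\rightarrow\infty$, this and (\ref{wra}) prove (\ref{diverge}).

\section{Uniform estimate for triangulations}
\label{apptri}
\noindent
All constants in this appendix are independent of $\ell$. By means of $\pi_\ell$,
two properties carry over from $S$ to $S_\ell$. The area within a ball of radius
$r$ is at most $Cr^2$, and nearby points are joined by paths of length at most
$C|z|$. In particular, there are $O(\ell^{-2})$ triangles, each meeting a bounded
number of others.

Given two triangles $P,P'$, let $\psi$ be the piecewise linear function which
equals one at those vertices of $P$ not belonging to $P'$, and zero at all other
vertices. It has Lipschitz constant $C/\ell$ and vanishes on $P'$. If the
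triangles are disjoint, $\psi=1$ on $P$, so that $|z|\ge\ell/C$. Otherwise,
$\psi(y)\ge{\rm dist}(y,P\cap P')/\ell$ on $P$, which gives (\ref{separ}) with a
uniform constant.

The vertices of a triangle are within $C\ell\omega(\ell)$ of the tangent plane
of $S$ at any one of them. By the lower bound on its area, the triangle is
inclined to that plane by at most $C\omega(\ell)$. There are now three cases.

If $P$ and $P'$ coincide or share a side, they lie in a common hyperplane. Then
$K=0$.

If they share exactly one vertex $p$, then $|z|$ is comparable to
$|y-p|+|y'-p|$. Also, $|z^\perp|=|(y-p)^\perp|\le C\omega(\ell)|z|$ and
$|e^\perp|\le C\omega(\ell)$. By (\ref{kbound}), the pair contributes at most
$C\ell\,\omega(\ell)^2$. All such pairs together give $C\omega(\ell)^2/\ell$.

If they are disjoint, then all six vertices are within $C|z|$ of each other.
For small $|z|$, they thus lie within $C|z|\omega(|z|)$ of the tangent plane of
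$S$ at one of them. It follows that $|z^\perp|\le C|z|\omega(|z|)$ and
$|e^\perp|\le C\omega(|z|)$, and hence $|K|\le C\omega(|z|)^2/|z|^3$. With the area
bound, this gives the integral in (\ref{uniform}). Finally, $|K|\le2/|z|^3$ shows
that the pairs with $|z|$ bounded from below contribute a bounded amount to
${\cal N}_\ell$.
\end{appendix}

\end{document}
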